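# Input Driven Global Synchronization of Chaotic Neural Networks at the Conditional Lyapunov Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

A random recurrent neural network (RNN) with zero row sums has a synchronous response to any common input. Culp and Nicola computed the conditional Lyapunov exponents of this response. In a large network the largest is $-1+gq$, where $g$ is the coupling strength and $q$ is the mean slope of the transfer function along the response. This exponent describes only infinitesimal perturbations. Here we prove that it also decides global synchronization in $\tanh$ networks with $g\le 4/3$, for inputs of any amplitude and waveform. If $gq<1$, then with probability tending to one the network synchronizes from any prescribed initial state of bounded root-mean-square size. The error bound is exponential, holds for all time, and is independent of the network size. If $gq>1$, almost no initial state synchronizes. Some restriction on $g$ is necessary, as the global bound fails for every $g>3/2$. For arbitrary $g$ we obtain a basin of attraction of size-independent radius, a scalar test for global synchronization, and the exact global threshold under common white noise. The weights need only a finite fourth moment.

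## 1 Introduction

Randomly coupled RNNs are a standard model of irregular neural activity, and a common starting point for learning [1,2]. Dynamic mean-field theory (DMFT) places their transition to chaos at $g=1$. It also predicts that inputs can suppress the chaos, to an extent that depends on their frequency and on their correlation across neurons [3,4].

Culp and Nicola [5] showed that a common input can fully synchronize the neurons when each row of the weight matrix sums to zero. They used a master stability function [6] to find the conditional Lyapunov spectrum of the synchronous solution. Zero row sums have also been studied through reduced equations [7] and, recently, through DMFT for undriven networks [8]. These analyses do not show that an input can bring a network from a distant state into synchrony. Linearization gives a neighbourhood whose size may shrink as the network grows. The rigorous mean-field limits in [9,10] allow large deviations from synchrony, but cover only bounded time intervals.

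In this work we treat the nonlinear network on an infinite time interval. We first construct a Lyapunov norm that controls a neighbourhood of synchrony of fixed root-mean-square radius. We then bound the approach to this neighbourhood by one scalar equation. For $\tanh$, a variance inequality shows that this equation has the same threshold as the linearization whenever $g\le4/3$. Finally, we show that the linear criterion can be misleading at larger $g$, and we apply the results to the exactly solvable input of [5].

## 2 Results

The network is
$$\dot x_i=-x_i+\sum_{j=1}^N\omega_{ij}\phi(x_j)+c(t),\qquad i=1,\dots,N,\tag{1}$$
with row-balanced weights
$$\omega=JP,\qquad P=I_N-\tfrac1N\mathbf 1\mathbf 1^T,\qquad J_{ij}=g\zeta_{ij}/\sqrt N .$$
The $\zeta_{ij}$ are independent copies of a real random variable with mean $0$, variance $1$ and finite fourth moment. The transfer function is $C^2$, with $|\phi|\le1$, $0\le\phi'\le1$ and $|\phi''|\le1$. This includes $\tanh$. Except in Corollary 4, the input is an arbitrary continuous function that does not depend on $N$ or $J$.

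We write $|v|$ for the Euclidean norm and $\|v\|=|v|/\sqrt N$ for the root-mean-square norm, whose inner product is $\langle\cdot,\cdot\rangle$. Matrices carry the operator norm. Scalar operations act on vectors coordinatewise, and $Z$ is a standard normal variable. "With high probability" (w.h.p.) means with probability tending to $1$ as $N\to\infty$.

Fix a solution of $\dot x_s=-x_s+c(t)$. Since $\omega\mathbf 1=0$, the deviation $\epsilon=x-x_s\mathbf 1$ satisfies
$$\dot\epsilon=-\epsilon+\omega\,[\phi(x_s+\epsilon)-\phi(x_s)].\tag{2}$$
Equivalently,
$$\epsilon(t)=e^{-t}\epsilon(0)+\omega Y(t),\qquad Y(t)=\int_0^te^{u-t}\phi(x(u))\,du.\tag{3}$$
A solution *synchronizes* if $Px(t)\to0$. By (3) and $\|P\phi(x)\|\le\|Px\|$, this is equivalent to $\epsilon(t)\to0$.

Define
$$a(t)=\phi'(x_s(t)),\qquad q=\limsup_{t\to\infty}\frac1t\int_0^ta,\qquad \Lambda(t)=-t+g\int_0^ta .$$
We use an upper limit because the averages need not converge. The linearization of (2) has propagator $\exp(-t+\omega\int_0^ta)$. As in [5], its largest exponent is $-1+\mu q$, where $\mu$ is the largest real part of an eigenvalue of $\omega$. For large networks $\mu\to g$ (Section 2.1).

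The main result is the following.

**Theorem 1 (global threshold).** *Let $\phi=\tanh$.*

*(a) Suppose $g\le4/3$ and $gq<1$. For all $R,\gamma>0$ there is a constant $K$, independent of $N$, with the following property. For any deterministic initial states with $\|\epsilon(0)\|\le R$, w.h.p.*
$$\|\epsilon(t)\|\le K e^{(-1+gq+\gamma)t}\qquad\text{for all }t\ge0.\tag{4}$$

*(b) For any $g$, if $gq>1$, then w.h.p. the initial states that synchronize form a Lebesgue null set.*

*(c) For every $g>3/2$ there are a constant input with $gq<1$ and a number $d>0$ with the following property. If the $\epsilon_i(0)$ are independent standard normal variables, independent of $J$, then for every $T$, w.h.p. $\inf_{t\le T}\|Px(t)\|\ge d$.*

By conditioning, (a) also applies to random initial states in the ball that are independent of $J$. Hence (c) shows that (a) is false for every $g>3/2$.

Part (a) rests on two results that hold for every $g$ and every admissible $\phi$.

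**Theorem 2 (size-independent basin).** *For each $\gamma>0$ there are $K_0\ge1$ and $\rho>0$, independent of $N$, such that w.h.p. the following holds simultaneously for all continuous $x_s$ and all solutions of (2). If $\|\epsilon\|\le\rho$ on $[t_0,t]$, then*
$$\|\epsilon(t)\|\le K_0\,e^{\Lambda(t)-\Lambda(t_0)+\gamma(t-t_0)}\|\epsilon(t_0)\|.\tag{5}$$

In particular, suppose $\gamma<1-gq$, so that $B=\sup_{t\ge0}(\Lambda(t)+\gamma t)$ is finite. Then every state with $\|\epsilon(0)\|<\rho e^{-B}/K_0$ synchronizes. This ball has Euclidean radius of order $\sqrt N$.

For the second result, define
$$S(m,r)=\sqrt{\operatorname{Var}\phi(m+rZ)} .$$

**Theorem 3 (scalar criterion).** *Fix $R>0$, and suppose that the solution of*
$$\dot r=-r+gS(x_s(t),r)+gRe^{-t},\qquad r(0)=0,\tag{6}$$
*decays exponentially. Then $gq<1$, and the conclusion of Theorem 1(a) holds for this $R$.*

For noisy inputs, the restrictions on $g$ and on the initial state can both be removed.

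**Corollary 4 (common white noise).** *Let $\phi=\tanh$ and $c=c_0+D\dot W$, where $D>0$ and $W$ is a Brownian motion independent of $J$. Then almost surely $q=\mathbb E\operatorname{sech}^2(c_0+DZ/\sqrt2)$. If $gq<1$, then w.h.p. over $J$, for almost every noise path, every initial state synchronizes. Moreover, (4) holds for all $\|\epsilon(0)\|\le R$ at once, with $K$ depending on the noise path but not on $N$. If $gq>1$, Theorem 1(b) applies.*

### 2.1 Estimates for the Weight Matrix

We use three facts from [11, Theorem 1.4, Lemma 2.3 and Theorem 1.13]. The first goes back to [12]. Let $e=\mathbf 1/\sqrt N$. For each fixed $k\ge1$, in probability:

- **(F1)** $\|J^k\|\le(k+1)g^k+o(1)$. In particular, $\|J\|\le3g$ w.h.p.
- **(F2)** $e^TJ^ke\to0$.
- **(F3)** The eigenvalue distribution of $\omega$ converges to the uniform law on the disc of radius $g$, and its spectral radius converges to $g$. Hence $\mu\to g$.

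Let $\Pi_I$ be the coordinate projection onto a set $I$ of neurons.

**Lemma 1.** *(i) For each $h>g$ there is a constant $C$ such that w.h.p. $\|\omega^k\|\le Ch^k$ for all $k\ge0$.*

*(ii) For each $n\ge1$ and $\eta>0$ there is an $\alpha>0$ such that w.h.p. $\|\Pi_I\omega^k\Pi_I\|\le\eta$ for all $1\le k\le n$ and all $|I|\le3\alpha N$.*

*Proof.* (i) Expand $\omega^k=(J-Jee^T)^k$. A term with at least two factors $ee^T$ contains a scalar $e^TJ^je$ with $j\ge1$, so it tends to zero. Up to sign, the other terms are $J^k$ and $J^jee^TJ^{k-j}$ for $1\le j\le k$. By (F1), w.h.p. $\|\omega^k\|\le(k+1)^3g^k$ for each fixed $k$. Choose $k_0\ge1$ for which this bound is at most $h^{k_0}$, and use submultiplicativity.

(ii) First let the $\zeta_{ij}$ be bounded. Put $\Pi=\Pi_I$ and $\Pi^c=I_N-\Pi$. Iterating the identity $\omega^l\Pi=\Pi\omega^l\Pi+(\Pi^c\omega)\omega^{l-1}\Pi$ gives
$$\Pi\omega^k\Pi=\sum_{j=0}^{k-1}(\Pi JM_j)\,\omega^{k-1-j}\Pi,\qquad M_j=P(\Pi^c\omega)^j\Pi .$$
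It therefore suffices to make each $\|\Pi JM_j\|$ small.

Condition on the rows of $J$ outside $I$, and suppose $\|\Pi^cJ\|\le3g$. Then $M_j$ is fixed and has norm at most $(3g)^j$. For Euclidean unit vectors $v,w$ supported on $I$, Hoeffding's inequality gives
$$\mathbb P(|v^TJM_jw|>\eta')\le2e^{-c'N},$$
where $c'>0$ does not depend on $\alpha$.

The norm $\|\Pi JM_j\|$ is at most twice the maximum of $|v^TJM_jw|$ over a $1/4$-net of size $9^{|I|}$. The number of choices of $I$ and of two net points is at most $e^{\theta(\alpha)N}$, where $\theta(\alpha)\to0$ as $\alpha\to0$. A union bound proves the claim for small $\alpha$.

In general, truncate and recentre to write $J=J'+J''$. The rescaled entries of $J'$ are bounded, and those of $J''$ have arbitrarily small variance. By (F1), w.h.p. $\|J''\|$ is as small as desired. The same is then true of $\max_{k\le n}\|\omega^k-(J'P)^k\|$. ∎

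### 2.2 Derivation of the Size-Independent Basin

A deviation with small $\|\epsilon\|$ can be large on a few neurons, and there the linearization fails. We therefore add to the usual adapted norm a term that measures the largest coordinates. Controlling a matrix on sparse vectors in this way is an idea from compressed sensing [13].

*Proof of Theorem 2.* Let $h=g+\gamma/2$. Apply Lemma 1(i) with a number between $g$ and $h$. Then w.h.p. $\sum_kh^{-k}\|\omega^k\|\le C_0$, with a geometric tail and constants independent of $N$. Put
$$L=4(hC_0+1)/\gamma,\qquad \|v\|_\alpha=\max_{|I|=\lceil\alpha N\rceil}\|\Pi_Iv\|,$$
and define the norm
$$V(v)=\sum_{k\ge0}h^{-k}\left(\|\omega^kv\|+L\|\omega^kv\|_\alpha\right).$$
With $K_0=(1+L)C_0$, it satisfies
$$\|v\|+L\|v\|_\alpha\le V(v)\le K_0\|v\|,\qquad V(\omega v)\le hV(v).\tag{7}$$

Choose $n$ so that $L\sum_{k\ge n}h^{-k}\|\omega^{k+1}\|\le1/2$. Next choose $\eta$ so that $L\eta\sum_{k<n}h^{-k}\le1/2$, and take $\alpha$ from Lemma 1(ii). Every $v$ supported on $\lceil\alpha N\rceil$ neurons then satisfies
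$$V(\omega v)\le(hC_0+1)\|v\|.\tag{8}$$

Write (2) as $\dot\epsilon=-\epsilon+a\omega\epsilon+\omega w$, where
$$w_i=\phi(x_s+\epsilon_i)-\phi(x_s)-a\epsilon_i,\qquad |w_i|\le\min(|\epsilon_i|,\epsilon_i^2).$$
Let $I$ index the $\lceil\alpha N\rceil$ largest values of $|\epsilon_i|$. If $\|\epsilon\|\le\rho$, then $|\epsilon_i|\le\rho/\sqrt\alpha$ outside $I$. Apply (8) to $\Pi_Iw$ and (7) to the rest of $w$. With $\rho=\gamma\sqrt\alpha/(4hK_0)$, this gives
$$V(\omega w)\le(hC_0+1)\|\epsilon\|_\alpha+\frac{hK_0\rho}{\sqrt\alpha}\|\epsilon\|\le\frac\gamma2V(\epsilon).$$

Since $0\le a\le1$, we have $ha+\gamma/2\le ga+\gamma$. Integrating the equation for $e^t\epsilon$ yields
$$e^tV(\epsilon(t))\le e^{t_0}V(\epsilon(t_0))+\int_{t_0}^t(ga(u)+\gamma)\,e^uV(\epsilon(u))\,du .$$
Gronwall's inequality and (7) give (5). ∎

### 2.3 Derivation of the Scalar Criterion

On bounded time intervals, the recurrent field $\xi=\omega Y$ has approximately Gaussian statistics. This is the usual mean-field principle [1,9,10]. We prove the version we need by the cavity method [14]. Put
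$$Q(t,t')=g^2\langle PY(t),PY(t')\rangle .$$
Let $\mathbb E_G$ denote expectation over a centred Gaussian pair $(G_t,G_{t'})$ with this random covariance.

**Lemma 2.** *Fix $T$. Let $f:\mathbb R^3\to[-1,1]$ have Lipschitz constant below a fixed bound, and set*
$$\psi_i=f(\epsilon_i(0),\xi_i(t),\xi_i(t'))-\mathbb E_Gf(\epsilon_i(0),G_t,G_{t'}).$$
*Then $N^{-1}\sum_i\psi_i\to0$ in $L^2$, uniformly in $f$, in $t,t'\le T$, and in the deterministic initial state.*

*Proof.* Since $|\psi_i|\le2$, it suffices to show that $\mathbb E\psi_i\psi_j\to0$ uniformly for $i\ne j$. Let $I=\{i,j\}$. Let $\mathcal H$ be the set of paths $y:[0,T]\to[-1,1]^2$ with $2$-Lipschitz components. This set is compact in the supremum norm and contains $Y_I$.

For $y\in\mathcal H$, define $Y^y$ by $Y^y_I=y$ and
$$\dot Y^y_k=-Y^y_k+\phi\big(x_s+e^{-t}\epsilon_k(0)+(\omega Y^y)_k\big),\qquad Y_k^y(0)=0,\qquad k\notin I .$$
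For fixed $y$, this path depends only on the rows of $J$ outside $I$. For $y=Y_I$, it equals $Y$. On the event $\|\Pi_{I^c}J\|\le3g$, Gronwall's inequality gives, in the Euclidean norm,
$$\sup_{t\le T}|Y^y(t)-Y^{y'}(t)|\le C_T\sup_{t\le T}|y(t)-y'(t)|.\tag{9}$$

Consider $\delta(y)=(\omega Y^y(t)-\omega Y^0(t))_i$. For fixed $y$, conditionally on the rows outside $I$, it has mean zero and, by (9), variance $O(1/N)$. On the event $\|J\|\le3g$, it is also Lipschitz in $y$, with a constant independent of $N$. Taking a finite net of $\mathcal H$ shows that $\sup_y|\delta(y)|\to0$ in probability.

It follows that $\xi_i(t)-(\omega Y^0(t))_i\to0$ in probability, and likewise for $j$ and $t'$. Also, (9) gives $\|Y-Y^0\|=O(N^{-1/2})$. We may therefore replace $Y$ by $Y^0$ in both $\xi$ and $Q$, at a cost of $o(1)$ in $\mathbb E\psi_i\psi_j$.

After this replacement, $\psi_i$ and $\psi_j$ are conditionally independent given the other rows. Moreover,
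$$(\omega Y^0(t))_i=\frac g{\sqrt N}\sum_k\zeta_{ik}\,(PY^0(t))_k,\qquad |(PY^0(t))_k|\le2 .$$
Lindeberg's central limit theorem, applied jointly at $t$ and $t'$, shows that both conditional means tend to zero. All these estimates have the stated uniformity. ∎

*Proof of Theorem 3.* By the triangle inequality in $L^2$, the function $S$ is $1$-Lipschitz in $r$, and
$$|S(m,r)-\phi'(m)r|\le r^2 .$$

**Step 1: the scalar equation.** Equation (6) can be written as
$$\dot r=(-1+ga+\vartheta(t))r+gRe^{-t},\qquad |\vartheta|\le gr .$$
By hypothesis $\vartheta$ is integrable. Variation of constants gives
$$r(t)=gRe^{\Lambda(t)}\int_0^t\exp\Big(-\Lambda(u)-u+\int_u^t\vartheta\Big)du .$$
Since $0\le\Lambda(u)+u\le gu$, there is a constant $C_1$ with
$$C_1^{-1}e^{\Lambda(t)}\le r(t)\le C_1te^{\Lambda(t)}\qquad(t\ge1).\tag{10}$$
The lower bound shows that $gq<1$.

**Step 2: bounded times.** Let $r_N=g\|PY\|$. For almost every $t$,
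$$\dot r_N\le-r_N+g\|P\phi(x)\|\le-r_N+g\|P\phi(x_s+\xi)\|+gRe^{-t}.$$
Apply Lemma 2 to $\phi(x_s(t)+\cdot)$ and to its square. This gives
$$\|P\phi(x_s+\xi)\|=S(x_s,r_N)+e_N(t),\qquad \sup_{t\le T}\mathbb E|e_N(t)|\to0 .$$
Comparison with (6) yields $r_N(T)\le r(T)+ge^{gT}\int_0^T|e_N|$. So for each fixed $T\ge1$, w.h.p. $r_N(T)\le r(T)+e^{-T}$. By (3), (10) and $e^{-T}\le e^{\Lambda(T)}$, w.h.p.
$$\|\epsilon(T)\|\le Re^{-T}+3r_N(T)\le C_2Te^{\Lambda(T)},$$
where $C_2$ does not depend on $T$ or $N$.

**Step 3: all later times.** We may assume $\gamma<1-gq$, so $B=\sup_t(\Lambda(t)+\gamma t)$ is finite. Starting from time $T$, and for as long as $\|\epsilon\|\le\rho$, Theorem 2 gives
$$\|\epsilon(t)\|\le K_0C_2Te^{-\gamma T}\,e^{\Lambda(t)+\gamma t}.$$
Fix $T$ so that $K_0C_2Te^{B-\gamma T}<\rho$. Then $\|\epsilon(T)\|<\rho$, and by continuity the solution never leaves this ball.

For $t\le T$, equation (3) gives $\|\epsilon(t)\|\le R+3g$. Finally, $\Lambda(t)\le(-1+gq+\gamma)t+O(1)$. This proves (4) with $2\gamma$ in place of $\gamma$, which suffices. ∎

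### 2.4 Derivation of the Sharp Threshold

From now on $\phi=\tanh$. The ratio $S(m,r)/r$ can exceed $\phi'(m)$, so the right side of (6) is not bounded by its linearization. The following inequality controls the excess.

**Lemma 3.** *For all $m\in\mathbb R$ and $r\ge0$,*
$$S(m,r)\le r\left[\tfrac34+\left(\phi'(m)-\tfrac34\right)e^{-3r^2}\right].\tag{11}$$

*Proof.* Put $p=\phi'=\operatorname{sech}^2$, and for $v\ge0$ define
$$M_k(v)=\mathbb E\,p(m+\sqrt vZ)^k,\qquad \kappa^2=\tfrac12(M_1^2+M_2),\quad\kappa>0 .$$
Let $c_k$ be the coefficients of $\phi(m+\sqrt vZ)$ in the orthonormal Hermite basis. Then $c_1^2=vM_1^2$ and $\sum_kkc_k^2=vM_2$. Therefore
$$S(m,\sqrt v)^2=\sum_{k\ge1}c_k^2\le\frac12\Big(c_1^2+\sum_{k\ge1}kc_k^2\Big)=v\kappa(v)^2 .$$
This step is a known strengthening of Chernoff's variance inequality [15]. It remains to bound $\kappa$.

We have $p''=4p-6p^2$ and $(p^2)''=16p^2-20p^3$. The heat equation then gives
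$$M_1'=2M_1-3M_2,\qquad M_2'=8M_2-10M_3,$$
and hence
$$2\kappa(\kappa'+3\kappa)=5M_1^2+7M_2-3M_1M_2-5M_3 .$$

Let $b=M_2/M_1^2\ge1$. The Cauchy–Schwarz inequality gives $M_3\ge M_2^2/M_1=b^2M_1^3$. Maximizing the quadratic in brackets below, we obtain
$$2\kappa(\kappa'+3\kappa)\le M_1\left[(5+7b)M_1-(3b+5b^2)M_1^2\right]\le M_1\frac{(5+7b)^2}{4(3b+5b^2)} .$$
The last fraction is at most $9/2$, because
$$18(3b+5b^2)-(5+7b)^2=(b-1)(41b+25)\ge0 .$$
Since $M_1\le\kappa$, it follows that $\kappa'\le-3(\kappa-\frac34)$. Integrating from $\kappa(0)=\phi'(m)$ proves (11). ∎

*Proof of Theorem 1(a).* For $g\le4/3$, Lemma 3 gives
$$-r+gS(x_s,r)\le r\left[(ga-1)e^{-3r^2}+\left(\tfrac34g-1\right)\left(1-e^{-3r^2}\right)\right]\le(ga-1)\,re^{-3r^2}.$$
Define
$$H(r)=r\exp\int_0^r\frac{e^{3u^2}-1}{u}\,du .$$
Then $H(r)\ge r$, $H'>0$, and $re^{-3r^2}H'(r)=H(r)$.

Since $S\le1$, the solution of (6) stays in $[0,g(1+R)]$. On this interval $H'\le C$ for some constant $C$. Thus
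$$\frac d{dt}H(r)\le(ga-1)H(r)+CgRe^{-t}.$$
Using $\Lambda(u)\ge-u$, we conclude that
$$r(t)\le H(r(t))\le CgR\,t\,e^{\Lambda(t)} .$$
This decays exponentially when $gq<1$, so Theorem 3 applies. ∎

*Proof of Theorem 1(b).* We use a standard invariant cone argument. By (F3), w.h.p. $\mu q>1$. Fix such an $\omega$. Write $\mathbb R^N=E_+\oplus E_-$, where $E_+$ is the invariant subspace for the eigenvalues of real part $\mu$, and $E_-$ is that of the other eigenvalues.

Choose $\nu<\mu$ larger than $1/q$ and than all the other real parts. There are a $\delta>0$ and an inner product $(\cdot,\cdot)$ making $E_+$ and $E_-$ orthogonal, such that
$$\pm\big(v,(\omega-\nu)v\big)\ge\delta\,(v,v)\qquad\text{for }v\in E_\pm .$$

Let $\mathcal B_n$ be the set of deviations at time $n$ whose solutions satisfy $\max_i|\epsilon_i(t)|\le\eta$ for all $t\ge n$. For two such solutions put $w=e^t(\epsilon-\tilde\epsilon)$. Because $|(\log\phi')'|\le2$, each difference quotient of $\phi$ between these solutions lies in $[ae^{-2\eta},ae^{2\eta}]$. Hence
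$$\dot w=a(t)\,(\omega+\Delta(t))\,w,$$
where $\Delta$ has norm at most $\delta$ in the new inner product once $\eta$ is small.

The form $\Gamma=(w_+,w_+)-(w_-,w_-)$ therefore satisfies $\dot\Gamma\ge2\nu a\Gamma$. If $\Gamma(n)>0$, then $\nu q>1$ makes $e^{-2t}\Gamma(t)$ unbounded. This is impossible, since both solutions are bounded.

Thus $\Gamma(n)\le0$ for every pair, so $\mathcal B_n$ is a Lipschitz graph over a subset of $E_-$ and is null. Every synchronizing solution lies in $\mathcal B_n$ at some integer time $n$. The time-$n$ map is a diffeomorphism, so the synchronizing initial states form a null set. ∎

### 2.5 Failure of the Global Bound for $g>3/2$

*Proof of Theorem 1(c).* Take $c=x_s=m$ constant, and fix $T$.

**Step 1: the mean-field equation.** The kernels $C_N(t,t')=e^{-t-t'}+Q(t,t')$ are positive semidefinite, uniformly bounded and uniformly Lipschitz on $[0,T]^2$. Apply Lemma 2 conditionally on $\epsilon(0)$, and then the law of large numbers to $\epsilon(0)$. This shows that $C_N$ satisfies
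$$C(t,t')=e^{-t-t'}+\int_0^t\!\!\int_0^{t'}e^{u-t}e^{u'-t'}F(u,u')\,du'\,du\tag{12}$$
up to an error that tends uniformly to zero in probability. Here
$$F(u,u')=g^2\operatorname{Cov}\big(\phi(m+X_u),\phi(m+X_{u'})\big),$$
and $X$ is a centred Gaussian process with covariance $C$.

The right side of (12) is continuous in $C$. By compactness, the distance from $C_N$ to the set of continuous positive semidefinite solutions tends to zero in probability. We will bound $\sigma(t)^2=C(t,t)$ from below for every such solution.

**Step 2: a lower bound on growth.** The Gaussian covariance identity and $0\le\phi'\le1$ give $F=D_0C$ pointwise, with $0\le D_0\le g^2$. Iterating (12) then shows that $C\ge0$ and $F\ge0$.

Put $b(u)=g\,\mathbb E\phi'(m+X_u)$. Gaussian integration by parts shows that $g\phi(m+X_u)-b(u)X_u$ is uncorrelated with every $X_{u'}$. Hence the kernel $F(u,u')-b(u)b(u')C(u,u')$ is positive semidefinite.

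Fix $t_0$, and let $\tilde C=e^{t+t'}C$. For $t,t'\ge t_0$, splitting the integral in (12) at $t_0$ gives
$$\tilde C=\tilde C(t_0,t_0)+A_1+A_2+\mathcal T\tilde C,\qquad \mathcal TA=\int_{t_0}^t\!\int_{t_0}^{t'}b(u)b(u')A(u,u')\,du'\,du .$$
The kernel $A_1$ comes from the two mixed rectangles and is pointwise nonnegative. The kernel $A_2$ is positive semidefinite.

The Volterra operator $\mathcal T$ preserves each of these two properties. Its convergent Neumann series therefore gives
$$\tilde C(t,t)\ge\tilde C(t_0,t_0)\sum_{k\ge0}\frac{z^{2k}}{(k!)^2},\qquad z=\int_{t_0}^tb\le g(t-t_0).$$
The sum is the Bessel function $I_0(2z)$. It is at least $k_1e^{2z}/\sqrt{1+z}$ for an absolute constant $k_1\in(0,1]$. Thus
$$\sigma(t)^2\ge\frac{k_1\,\sigma(t_0)^2}{\sqrt{1+g(t-t_0)}}\exp\Big(2\int_{t_0}^t(b-1)\Big).\tag{13}$$

**Step 3: choice of the input.** Let $m_*>0$ solve $g\phi'(m_*)=1$. Since $g>3/2$,
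$$\phi'''(m_*)=g^{-1}(4-6/g)>0 .$$
By Taylor's theorem, there are $\beta>0$ and $\sigma_0\in(0,1)$ such that
$$g\,\mathbb E\phi'(m+\sigma Z)\ge g\phi'(m)+\beta\sigma^2\tag{14}$$
for all $\sigma\le\sigma_0$ and all $m$ near $m_*$. Put $k_2=k_1\sigma_0^2e^{-2}$, and choose $\tau$ so large that
$$\frac{k_2}{\sqrt{1+g\tau}}\exp\Big(\frac{2\beta k_2\tau}{\sqrt{1+g\tau}}\Big)>\sigma_0^2.\tag{15}$$
Finally, take $m$ slightly above $m_*$, so that $1-1/\tau\le g\phi'(m)<1$. Then $gq<1$.

Suppose that $\sigma(t_0)=\sigma_0$ and that $\sigma\le\sigma_0$ on $[t_0,t]$, where $t-t_0\le\tau$. By (13) and (14), $\sigma^2\ge k_2/\sqrt{1+g\tau}$ on this interval. If $t-t_0=\tau$, we can insert this bound into (14) and apply (13) again. By (15), the result is $\sigma(t)>\sigma_0$, a contradiction.

So each excursion below $\sigma_0$ lasts less than $\tau$. Since $\sigma(0)=1$,
$$k_2/\sqrt{1+g\tau}\le\sigma(t)^2\le1+g^2\qquad(t\le T).$$
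These bounds and the choice of $m$ do not depend on $T$.

**Step 4: the finite network.** As in Step 1, for each fixed $t$,
$$\|Px(t)\|\ge\|P\phi(x(t))\|=S\big(m,\sqrt{C_N(t,t)}\big)+o(1)$$
in probability. The function $S(m,\cdot)$ is continuous and positive on $(0,\infty)$. Hence w.h.p. $\|Px(t)\|\ge2d$, for some $d>0$ independent of $t$ and $T$. Also, w.h.p. $\|\dot\epsilon\|\le2+6g$ at all times. A finite grid of times now gives the bound $d$ on all of $[0,T]$. ∎

### 2.6 Common White Noise

The argument follows the pattern of synchronization by noise in [16]: a large excursion of the input contracts all states, and local stability completes the convergence. Theorem 2 makes the required excursion independent of $N$.

*Proof of Corollary 4.* Take $x_s$ to be the stationary Ornstein–Uhlenbeck process driven by $c$. Equation (2) holds pathwise, and the ergodic theorem gives the formula for $q$. Suppose $0<\gamma<1-gq$, and work on the event of Theorem 2 together with $\|J\|\le3g$.

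For $m>0$,
$$|\phi(m+z)-\phi(m)|\le\max\big(\phi'(m/2),\,4/m\big)\,|z| .$$
Choose $M$ so that this factor is at most $1/(6g)$ for $m\ge M$. While $x_s\ge M$, every solution of (2) then decays at rate at least $1/2$.

The quantity
$$B(t_0)=\sup_{t\ge t_0}\big(\Lambda(t)-\Lambda(t_0)+\gamma(t-t_0)\big)$$
is almost surely finite. For a given future noise, moving $x_s(t_0)$ within $[M,M+1]$ changes $B(t_0)$ by at most $g$. So there is a $B_0$ such that $B(t_0)\le B_0$ with probability at least $1/2$ from every starting point in this interval.

Choose $T$ with $K_0e^{B_0}(R+3g)e^{-T/2}<\rho$. By the Markov property, the event
$$x_s\in[M,M+1]\text{ on }[t_0-T,t_0]\quad\text{and}\quad B(t_0)\le B_0$$
has positive probability. By ergodicity it occurs almost surely for some $t_0\ge T$, which does not depend on $N$ or $J$.

At that time, every solution with $\|\epsilon(0)\|\le R$ satisfies $\|\epsilon(t_0)\|\le(R+3g)e^{-T/2}$. By (5), it then stays in the ball of radius $\rho$ and obeys (4). Taking $R=1,2,\dots$ covers all initial states. ∎

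### 2.7 An Exactly Solvable Case

For the signal $x_s(t)=\tanh^{-1}(A\cos2\pi ft)$ of [5], one has $q=1-A^2/2$. The linear threshold is therefore
$$g_c=\frac1{1-A^2/2}.$$
If $A\le1/\sqrt2$, then $g_c\le4/3$. Theorem 1 shows that $g_c$ is then the threshold for global synchronization, at every frequency $f>0$. This covers the amplitude $A=0.6$ used in [5], for which $g_c=50/41$.

For comparison, a direct contraction estimate using the operator norm $\|\omega\|\approx2g$ requires at least $2gq<1$. For these signals that forces $g<1$, outside the chaotic regime.

Theorem 1 also covers the first example of [5], where $c(t)=\cos(0.1\pi t)$ and $g=1.3$. There $x_s$ approaches a sinusoid of amplitude greater than $0.95$. Concavity of $\tanh$ on $[0,\infty)$ gives $q\le1-\frac12\tanh^2(0.95)<0.73$, so $gq<1$.

## 3 Discussion

The conditional Lyapunov exponents of [5] decide whether synchrony survives an infinitesimal perturbation. We have shown that, for $\tanh$ networks with $g\le4/3$, the largest exponent also decides whether a large network reaches synchrony from far away. The input enters the criterion only through $q$, and the time needed to reach a given root-mean-square accuracy is bounded independently of $N$. The proofs do not require Gaussian weights or a diagonalizable matrix.

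The order of quantifiers in Theorem 1(a) matters. The initial state is chosen independently of the weights, so the basin has probability tending to one under any such initial distribution of bounded root-mean-square size. Exceptional states, such as unstable equilibria, are not excluded. Theorem 2 and Corollary 4 do cover states that depend on the weights.

Theorem 1(c) shows that for $g>3/2$ the synchronization time can diverge with $N$ even though all conditional exponents are negative. It does not decide whether a finite network eventually synchronizes.

The critical case $gq=1$ and the validity of Theorem 1(a) for $4/3<g\le3/2$ remain open. With $p=\phi'(m)$, Taylor expansion gives $S(m,r)/r=p+p(3-4p)r^2+O(r^4)$, so the constant $3/4$ in Lemma 3 cannot be lowered. Closing the gap therefore appears to require the two-time equation (12) in place of the scalar equation (6).
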